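\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}
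\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Surface periods on arithmetic hyperbolic 3-manifolds]
{A short proof of a power saving for surface periods on arithmetic
hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be a Hecke--Maass form of spectral parameter $\lambda$ on a compact
arithmetic hyperbolic 3-manifold defined over a quadratic extension of a totally
real field. Hou proved the bound $\lambda^{-1/74+\varepsilon}$ for smooth periods
of $\psi$ over totally geodesic surfaces, closed or not. We give a short proof of
the stronger bound $\lambda^{-1/28+\varepsilon}$. It combines amplification with
Green's formula, Liouville's inequality for a trace, and van der Corput's lemma in
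one variable.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact hyperbolic 3-manifold, and let $\psi$ satisfy
$\Delta\psi+(1+\lambda^2)\psi=0$ and $\|\psi\|_2=1$, where $\lambda>0$. For a
totally geodesic surface $Y$ in $X$, which need not be closed, and for
$b\in C_c^\infty(Y)$, consider the period
\[
    P_Y(\psi,b)=\int_Y b(x)\psi(x)\,dx.
\]
Zelditch's Kuznecov formula \cite{Zel} gives the local bound $P_Y(\psi,b)\ll1$,
and negative curvature yields a gain of $(\log\lambda)^{-1/2}$; see Wyman
\cite{Wym}. For arithmetic $X$ and Hecke--Maass forms $\psi$, Hou
\cite[Theorem 1.1]{Hou} obtained the power saving
$P_Y(\psi,b)\ll_\varepsilon\lambda^{-1/74+\varepsilon}$.

The purpose of this paper is to give a simpler proof of Hou's theorem. From now
on, $X$ is one of the congruence manifolds defined in Section \ref{notation}.
These include all the manifolds of \cite[Section 2]{Hou}. The argument also
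improves the exponent.

\begin{theorem}\label{main}
Suppose that $\psi$ is an $L^2$-normalized Hecke--Maass form on $X$ with spectral
parameter $\lambda>0$, that $Y\subset X$ is a totally geodesic surface, and that
$b\in C_c^\infty(Y)$. Then
\[
    P_Y(\psi,b)\ll\lambda^{-1/28+\varepsilon}\|b\|_{C^2}
\]
for every $\varepsilon>0$, with a constant depending only on $X$, $\varepsilon$
and the support of $b$.
\end{theorem}

The underlying method is the amplification of Iwaniec and Sarnak \cite{IS}, which
Marshall \cite{Mar} adapted to periods along geodesics. We take from \cite{Hou}
the choice of amplifier, and the division of the work into a statement about Hecke
returns and an oscillatory integral. The amplifier uses only one prime from each
conjugate pair, a device used earlier by Shem-Tov and Silberman \cite{SS} to avoid
conjugates of $\SL(2,\BR)$. Returns to a surface also enter Hou's later work
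\cite{Hou2} on $L^2$ restrictions.

Our other tools are also familiar. Green's formula is used to pass from a
hypersurface to a collar in \cite{CTZ,CGT}. Moving the amplifier onto a test
function and applying Cauchy--Schwarz is in the manner of Venkatesh \cite{Ven}.
Bounding the conjugates of a trace is standard in the theory of arithmetic
Kleinian groups \cite{MR}. No result of \cite{Hou} is assumed.

\subsection{Outline of the proof}
Let $t$ be the signed distance to a plane in $\BH^3$ lying over $Y$. Green's
formula expresses the period, up to $O(\lambda^{-1})$, through the integrals of
$\psi$ against $f=ae^{\pm i\lambda t}$, where $a$ is a fixed smooth function.
Since $f$ is bounded in $L^2$, we can amplify by Cauchy--Schwarz alone, without a
pretrace formula or spherical functions. This leaves us with the correlations
$I(\lambda,g)$ of $f$ with its Hecke translates.

We regard $f$ as a function on $\SL(2,\BC)$, rather than on $\BH^3$, and cut it
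into small pieces there. Every translation $\gamma$ that contributes then has
trace close to $2$. If this trace is real, the choice of amplifier makes it an
algebraic integer, which forces $\gamma=e$. Otherwise Liouville's inequality
bounds $|\Im\tr\gamma|$ from below. This argument, given in Section
\ref{counting}, treats one element at a time and does not involve $Y$. It replaces
the argument of \cite[Section 4]{Hou}, due to Marshall, which constructs a
rational vector fixed by all returns and then discards a set of primes depending
on $Y$.

Finally, the hyperbolic sine of the distance to any plane is a quadratic
polynomial along a horocycle. In Section \ref{integral} we deduce from the second
derivative test that $I(\lambda,g)\ll(\lambda|\Im\tr g|)^{-1/2}$. This replaces
the degenerating stationary phase problem in seven variables that occupies
\cite[Section 5]{Hou}.

\section{Notation}\label{notation}

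\subsection{Quaternion algebras and arithmetic manifolds}
Let $E$ be a number field of degree $n$ with exactly one complex place, and assume
that $E$ is a quadratic extension of a totally real field $F$. We embed $E$ in
$\BC$ at the complex place, so that complex conjugation induces the nontrivial
automorphism of $E/F$. Write $\cO_E$ for the ring of integers and $\Nm$ for the
norm of an ideal.

Let $B$ be a quaternion division algebra over $E$ that ramifies at every real
place. Write $B^1$ for its group of elements of reduced norm one, $\tr$ for the
reduced trace, and $G_f$ for the group of finite adelic points of $B^1$. Put
$G_0=\SL(2,\BC)$. Then $B^1$ is a cocompact lattice in $G_0\times G_f$. We fix a
compact open subgroup $K_f\subset G_f$, give it volume one, and set
\[
    X=B^1\backslash(G_0\times G_f)/(\SU(2)\times K_f).
\]
By strong approximation, $X=(B^1\cap K_f)\backslash\BH^3$. The setting of
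\cite{Hou} is the case in which $B$ is the base change of a quaternion algebra
over $F$.

Since $K_f$ is a compact group, its elements have integral trace at every prime.
Since the norm one group at a real place is $\SU(2)$, we have
\begin{equation}\label{realplaces}
    |\sigma(\tr\gamma)|\le2\qquad
    \text{for all }\gamma\in B^1\text{ and all embeddings }\sigma:E\to\BR.
\end{equation}

\subsection{Hyperbolic space}
Points of $\BH^3=G_0/\SU(2)$ are written $(z,y)$, with $z=z_1+iz_2\in\BC$ and
$y>0$. The element
$g=\left(\begin{smallmatrix}\alpha&\beta\\ \mu&\nu\end{smallmatrix}\right)\in G_0$
acts by
\begin{equation}\label{action}
    g.(z,y)=\frac{\big((\alpha z+\beta)\overline{(\mu z+\nu)}
    +\alpha\bar\mu y^2,\ y\big)}{|\mu z+\nu|^2+|\mu|^2y^2}.
\end{equation}
Let $\BH^2$ be the plane $z_2=0$, let $\rho:\BH^3\to\BH^2$ be the nearest point
projection, and let $t$ be the signed distance to $\BH^2$. Thus
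\begin{equation}\label{distance}
    \sinh t=z_2/y,
\end{equation}
and $t$ is invariant under $\SL(2,\BR)$. In the Fermi coordinates $(\rho,t)$ the
metric is $dt^2+\cosh^2t\,ds^2_{\BH^2}$.

Functions on $\BH^3$ are also regarded as functions on $G_0$. On $G_0$ we use the
coordinates and Haar measure
\begin{equation}\label{coordinates}
    x=\begin{pmatrix}1&z\\0&1\end{pmatrix}
    \begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}k,
    \qquad dx=y^{-3}\,dz_1\,dz_2\,dy\,dk,
\end{equation}
where $dk$ is the probability Haar measure on $\SU(2)$. The $C^1$ norm on $G_0$ is
taken with respect to a left-invariant metric.

\subsection{Hecke operators and Hecke--Maass forms}
Fix a finite set $S$ of primes of $E$ such that $B$ splits outside $S$ and
$K_f=K_S\times\prod_{\fp\notin S}\SL(2,\cO_{E,\fp})$. Let $\cH$ be the convolution
algebra of compactly supported $K_f$-bi-invariant functions on $G_f$. It acts on
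functions on $X$ by
\[
    [\cT\psi](x,u)=\int_{G_f}\cT(v)\psi(x,uv)\,dv.
\]
We abbreviate $\psi(x,e)$ to $\psi(x)$. For $\fp\notin S$, with uniformizer
$\varpi$ and norm $p$, and for $j=1,2$, let $T_\fp(j)$ be the indicator function
of $K_f\diag(\varpi^j,\varpi^{-j})K_f$. It acts by summing over a sphere of radius
$2j$ in the $(p+1)$-regular tree. Hence its support has volume $(p+1)p^{2j-1}$,
and
\begin{equation}\label{relation}
    T_\fp(1)*T_\fp(1)=T_\fp(2)+(p-1)T_\fp(1)+p(p+1).
\end{equation}
A \emph{Hecke--Maass form} is a joint eigenfunction of $\Delta$ and of the Hecke
operators at the primes outside $S$.

Consider the primes $\fp\notin S$ whose norm is a rational prime unramified in
$E$. Let $\sP$ be a set containing exactly one such prime of each norm that
occurs. These primes are split over $F$, so $\bar\fp\ne\fp$. Therefore
\begin{equation}\label{onesided}
    \fn+\bar\fn=\cO_E\qquad\text{whenever $\fn$ is a product of primes in $\sP$.}
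\end{equation}
By the prime ideal theorem, the set $\sP_M=\{\fp\in\sP:\Nm\fp\le M\}$ has
$\gg M/\log M$ elements for large $M$.

\section{Amplification}\label{amplification}

In this section we deduce Theorem \ref{main} from two propositions, whose proofs
are given in Sections \ref{counting} and \ref{integral}.

We may assume that $\lambda$ is large, since the eigenfunctions with bounded
$\lambda$ span a finite-dimensional space. After a partition of unity on $Y$, the
period takes the form
\[
    P=\int_{\BH^2}b(x)\psi(g_0x)\,dx,\qquad g_0\in G_0,\quad b\in C_c^\infty(\BH^2).
\]
We normalize $\|b\|_{C^2}\le1$. Implied constants may depend on $X$ and on
$\supp b$, but not on $g_0$ or $\psi$. For $f\in C_c(G_0)$ we write
\[
    \langle\psi,f\rangle=\int_{G_0}f(x)\psi(g_0x)\,dx.
\]

\subsection{Green's formula}

\begin{lemma}\label{green}
There is a function $a\in C_c^\infty(G_0)$, independent of $\psi$ and $g_0$, such
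that
\[
    P=\langle\psi,ae^{i\lambda t}\rangle+\langle\psi,ae^{-i\lambda t}\rangle
    +O(\lambda^{-1}).
\]
It satisfies $\|a\|_{C^1}\ll1$, and is supported in a compact set $\Omega$
depending only on $\supp b$.
\end{lemma}

\begin{proof}
Put $\cL=\Delta+1+\lambda^2$. For a function $w$ of $t$ alone we have
$\Delta w=w''+2(\tanh t)w'$, so that
$(\cosh t)\cL w=(\partial_t^2+\lambda^2)(w\cosh t)$. Hence
\[
    w(t)=\frac{\sin\lambda t}{\lambda\cosh t}
\]
satisfies $\cL w=0$, $w(0)=0$ and $w'(0)=1$. Fix $\chi\in C_c^\infty(\BR)$ equal
to $1$ near $0$, and put $h=b(\rho)\chi(t)$. On $\BH^2$ we have $hw=0$ and
$\partial_t(hw)=b$. As $\cL\psi=0$, Green's formula on the half-space $t>0$ gives
\[
    P=-\int_{t>0}\psi(g_0x)\,\cL(hw)(x)\,dx.
\]
Moreover,
\[
    \cL(hw)=2w'\,\partial_th+w\,\Delta h
    =\frac{b(\rho)\chi'(t)}{\cosh t}\,(e^{i\lambda t}+e^{-i\lambda t})
    +O(\lambda^{-1}).
\]
The error is supported in $\supp h$. Since $X$ is compact, $g_0\supp h$ maps to
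$X$ with bounded multiplicity, so the error contributes
$O(\lambda^{-1}\|\psi\|_2)$ to $P$. We take $a=-b(\rho)\chi'(t)/\cosh t$ for $t>0$
and $a=0$ for $t\le0$. This function is smooth because $\chi'$ vanishes near $0$.
\end{proof}

\subsection{An amplification inequality and the amplifier}
Given $a\in C_c^\infty(G_0)$ and a choice of sign, put
\[
    f=ae^{\pm i\lambda t},\qquad
    I(\lambda,g)=\int_{G_0}f(gx)\overline{f(x)}\,dx.
\]

\begin{proposition}\label{inequality}
Let $\cT\in\cH$ satisfy $\cT\psi=R\psi$, and put
$C(u)=\int_{G_f}\cT(uv)\overline{\cT(v)}\,dv$. Then
\[
    |R\langle\psi,f\rangle|^2\ll
    \sum_{\gamma\in B^1}\big|C(\gamma)\,I(\lambda,g_0^{-1}\gamma g_0)\big|.
\]
\end{proposition}

\begin{proof}
Define a function on $B^1\backslash(G_0\times G_f)$ by the locally finite sum
$\Theta(x,u)=\sum_{\gamma\in B^1}f(g_0^{-1}\gamma x)\cT(\gamma u)$. Unfolding
gives
\[
    \int\Theta\,\psi=\langle\cT\psi,f\rangle=R\langle\psi,f\rangle,\qquad
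    \int|\Theta|^2=\sum_{\gamma\in B^1}C(\gamma)\,I(\lambda,g_0^{-1}\gamma g_0).
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

Let $\fp\in\sP$ have norm $p$, and let $\theta_j$ be the eigenvalue of $T_\fp(j)$
on $\psi$. If $|\theta_1|\le p/2$, then \eqref{relation} gives
$|\theta_2|\ge p^2/4$. We can therefore choose $j\in\{1,2\}$ with
$|\theta_j|\ge p^j/4$. The operator $T_\fp=T_\fp(j)/\theta_j$ fixes $\psi$, and
satisfies $\|T_\fp\|_2\ll1$ and $\|T_\fp\|_1\ll p^2$. Our amplifier is
\[
    \cT=\sum_{\fp\in\sP_M}T_\fp,\qquad\text{with eigenvalue}\quad
    R=\#\sP_M\gg M/\log M.
\]
The summands have disjoint supports, so the associated function $C\in\cH$
satisfies
\begin{equation}\label{norms}
    C(e)=\|\cT\|_2^2\ll R,\qquad \|C\|_1\le\|\cT\|_1^2\ll R^2M^4.
\end{equation}
If $\gamma\in B^1$ and $C(\gamma)\ne0$, then
$\gamma\in(\supp T_\fp)(\supp T_\fq)^{-1}$ for some $\fp,\fq\in\sP_M$, possibly
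equal. The $\fp$-component of an element of $\supp T_\fp$, and that of its
inverse, have entries of valuation at least $-2$. It follows that
\begin{equation}\label{denominator}
    \tr\gamma\in\fn^{-1},\qquad\text{where }\fn=(\fp\fq)^2
    \text{ and }\Nm\fn\le M^4.
\end{equation}

\subsection{Bounds for periods}
Put $c=2^{2-n}$. The arithmetic input says that a nontrivial Hecke translation
near the identity cannot have a nearly real trace.

\begin{proposition}\label{returns}
Let $\gamma\in B^1$ satisfy $\gamma\ne e$ and $|\tr\gamma-2|<c$.
\begin{enumerate}
    \item[(a)] We have $\tr\gamma\notin\cO_E$.
    \item[(b)] If $\tr\gamma\in\fn^{-1}$, where $\fn$ is a product of primes in
    $\sP$, then $|\Im\tr\gamma|\ge c/(2\Nm\fn)$.
\end{enumerate}
\end{proposition}

The analytic input says that a non-real trace forces cancellation.

\begin{proposition}\label{decay}
For each compact set $\Omega\subset G_0$ there is a neighborhood $U$ of $e$ in
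$G_0$ such that, if $\supp a\subset\Omega$, $g\in U$ and $\tr g\notin\BR$, then
\[
    I(\lambda,g)\ll_\Omega\|a\|_{C^1}^2\,(\lambda|\Im\tr g|)^{-1/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a$ and $\Omega$ be as in Lemma \ref{green}. It is enough to bound
$\langle\psi,f\rangle$ for each sign. Take $U$ from Proposition \ref{decay}, and
shrink it so that $|\tr g-2|<c$ for all $g\in U^{-1}U$. Choose an open
neighborhood $V$ of $e$ with $VV^{-1}\subset U$, and cover $\Omega$ by finitely
many right translates of $V$. By a fixed partition of unity, we may assume that
$a$ is supported in one of them. Then $I(\lambda,g)=0$ for $g\notin U$, so the sum
in Proposition \ref{inequality} may be restricted to
\[
    \cD=\{\gamma\in B^1:g_0^{-1}\gamma g_0\in U\}.
\]

If $\gamma_1,\gamma_2\in\cD$ are distinct, then Proposition \ref{returns}(a)
applies to $\gamma_1^{-1}\gamma_2$ and shows that it does not lie in $K_f$. The
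cosets $\gamma K_f$ with $\gamma\in\cD$ are thus distinct, and \eqref{norms} gives
\[
    \sum_{\gamma\in\cD}|C(\gamma)|\le\|C\|_1\ll R^2M^4.
\]
The term $\gamma=e$ contributes $C(e)\|a\|_2^2\ll R$. For any other $\gamma\in\cD$
with $C(\gamma)\ne0$, we have $|\Im\tr\gamma|\gg M^{-4}$ by \eqref{denominator}
and Proposition \ref{returns}(b). Proposition \ref{decay} then gives
$I(\lambda,g_0^{-1}\gamma g_0)\ll M^2\lambda^{-1/2}$. Inserting these bounds in
Proposition \ref{inequality} and dividing by $R^2$, we find
\begin{equation}\label{final}
    |\langle\psi,f\rangle|^2\ll\frac{\log M}{M}+M^6\lambda^{-1/2}.
\end{equation}
With $M=\lambda^{1/14}$, this yields $P\ll\lambda^{-1/28}(\log\lambda)^{1/2}$.
\end{proof}

\section{Estimates of Hecke returns}\label{counting}

We use Liouville's inequality in the following form. Let $\fa\subset\cO_E$ be a
nonzero ideal, and let $0\ne\xi\in\fa^{-1}$ have absolute value at most $4$ at
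each of the $n-2$ real places. Then
$(\Nm\fa)^{-1}\le|\Nm_{E/\BQ}\xi|\le4^{n-2}|\xi|^2$, so that
\begin{equation}\label{liouville}
    |\xi|\ge c\,(\Nm\fa)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{returns}]
Put $\tau=\tr\gamma$. By \eqref{realplaces}, the elements $\tau-2$ and
$\tau-\bar\tau$ of $E$ have absolute value at most $4$ at every real place.

(a) If $\tau\in\cO_E$, then \eqref{liouville} with $\fa=\cO_E$ forces $\tau=2$.
Hence $(\gamma-1)^2=\gamma^2-\tau\gamma+1=0$. As $B$ is a division algebra,
$\gamma=e$, which was excluded.

(b) If $\tau=\bar\tau$, then $\tau\in\fn^{-1}\cap\bar\fn^{-1}=\cO_E$ by
\eqref{onesided}, contradicting (a). So $\tau-\bar\tau$ is a nonzero element of
$(\fn\bar\fn)^{-1}$, and \eqref{liouville} gives $2|\Im\tau|\ge c/\Nm\fn$.
\end{proof}

\begin{rmk}
The subfield $F$, whose existence is also assumed in \cite[Section 2]{Hou}, is not
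needed for a power saving. For an arbitrary field $E$ with one complex place, let
$\sP$ contain one prime above each large rational prime that splits completely in
$E$. Chebotarev's theorem gives $\#\sP_M\gg M/\log M$, and (a) is unchanged. In
(b), $\tau$ has a pole at some $\fp\in\sP$ and at no other prime of the same norm,
so it lies in no proper subfield of $E$. Its minimal polynomial, multiplied by
$\Nm\fn$, has degree $n$, integer coefficients, bounded roots and nonzero
discriminant. Hence $|\Im\tau|\gg(\Nm\fn)^{1-n}$. This replaces $M^6$ by
$M^{2n+2}$ in \eqref{final}, and gives $P\ll\lambda^{-1/(8n+12)+\varepsilon}$.
\end{rmk}

\section{Estimates of \texorpdfstring{$I(\lambda,g)$}{I(lambda,g)}}\label{integral}

We recall van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Ste}. If $\phi$ is a
smooth real function on an interval $J$ with $|\phi''|\ge\kappa>0$, and if
$A\in C_c^\infty(J)$, then
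\begin{equation}\label{vdc}
    \int_JA(s)e^{\pm i\lambda\phi(s)}\,ds\ll(\lambda\kappa)^{-1/2}\|A'\|_{L^1},
\end{equation}
with an absolute implied constant.

\begin{proof}[Proof of Proposition \ref{decay}]
Enlarge $\Omega$ so that it is left $\SO(2)$-invariant, and fix a compact box
containing its coordinates $(z_1,z_2,y)$ in the interior, with $y>0$ on the box.
Let $U$ be a small ball about $e$ in the operator norm. For
$g=\left(\begin{smallmatrix}\alpha&\beta\\ \mu&\nu\end{smallmatrix}\right)\in U$,
formulas \eqref{action} and \eqref{distance} give
\begin{equation}\label{quadratic}
    Q:=\sinh t(g.(z,y))=\frac{q_1(z_1^2+z_2^2+y^2)+q_2z_1+q_3+rz_2}{y},
\end{equation}
where
\[
    q_1=\Im(\alpha\bar\mu),\quad q_2=\Im(\alpha\bar\nu+\beta\bar\mu),\quad
    q_3=\Im(\beta\bar\nu),\quad r=\Re(\alpha\bar\nu-\beta\bar\mu).
\]
As $U$ shrinks, the $q_i$ tend to $0$ and $r$ tends to $1$.

We first arrange that $q_1$ is the dominant one among the $q_i$. They are the
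coefficients of the real quadratic form
\[
    q_g(\xi)=\frac1{2i}\det(g\xi,\bar g\xi)
    =q_1\xi_1^2+q_2\xi_1\xi_2+q_3\xi_2^2,\qquad\xi\in\BR^2,
\]
and $q_{k^{-1}gk}(\xi)=q_g(k\xi)$ for $k\in\SO(2)$. Since $t(kx)=t(x)$, replacing
$g$ by $k^{-1}gk$ and $a(x)$ by $a(kx)$ does not change $I(\lambda,g)$. It also
preserves $\tr g$, $\|a\|_{C^1}$ and the hypotheses. By diagonalizing $q_g$, we
may therefore assume that $q_2=0$ and $|q_3|\le|q_1|$.

Next, matrix multiplication shows that
\[
    \bar g^{-1}g=\begin{pmatrix}r+iq_2&2iq_3\\-2iq_1&r-iq_2\end{pmatrix}.
\]
Thus $g=r\bar g+O(|q_1|)$. Taking the imaginary part of the trace gives
$(1+r)\Im\tr g=O(|q_1|)$, and so
\begin{equation}\label{trace}
    |q_1|\gg|\Im\tr g|.
\end{equation}

Now write
\[
    I(\lambda,g)=\int_{G_0}a(gx)\overline{a(x)}\,e^{\pm i\lambda\phi}\,dx,\qquad
    \phi=\arsinh Q-\arsinh(z_2/y),
\]
in the coordinates \eqref{coordinates}. By \eqref{quadratic} with $q_2=0$,
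\[
    \frac{\partial^2\phi}{\partial z_1^2}
    =\frac{2q_1}{y(1+Q^2)^{1/2}}-\frac{4q_1^2z_1^2\,Q}{y^2(1+Q^2)^{3/2}}.
\]
On the fixed box, the first term has size $\asymp|q_1|$ and the second is
$O(q_1^2)$. If $U$ is small enough in terms of $\Omega$, we therefore have
$|\partial^2\phi/\partial z_1^2|\gg|q_1|$ throughout the box. The
$z_1$-derivative of $a(gx)\overline{a(x)}$ is $O(\|a\|_{C^1}^2)$. Applying
\eqref{vdc} in $z_1$ and integrating trivially in $z_2$, $y$ and $k$, we obtain
$I(\lambda,g)\ll\|a\|_{C^1}^2(\lambda|q_1|)^{-1/2}$. The proposition follows from
\eqref{trace}.
\end{proof}

\end{document}
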